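\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{structure}{Structure of the paper}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
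\newcommand{\VV}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\res}{\mathsf{r}}
\newcommand{\HM}{H_{\mathcal{M}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}

\title[Temperedness for Fano fourfolds and fivefolds]{On temperedness of Landau--Ginzburg models \\ for smooth Fano fourfolds and fivefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Laurent polynomial is tempered if and only if the roots of its edge polynomials are roots of unity and the normalised periods of the toric volume form are real in every complex embedding. This is proved in any dimension for families with mixed Tate total space, and in dimension at most \(4\) for reflexive polytopes when the face hypersurfaces have rational components. No non-degeneracy is required, and the number field is arbitrary. For mirrors of smooth Fano varieties of dimension at most \(5\) we show that the edge condition implies the period condition, using the Hodge--Riemann relations on the Fano variety (and, in higher Picard rank, a hypothesis on its quantum connection). We also prove that all Landau--Ginzburg models of dimension at most \(5\) obtained by the Przyjalkowski method for complete intersections in toric Fano manifolds are tempered.
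\end{abstract}

\maketitle

\section{Introduction}

Mirror Symmetry is expected to attach to a smooth Fano variety of dimension \(n\) a pencil of Calabi--Yau varieties. In the usual constructions this pencil compactifies the level sets of a \emph{weak Landau--Ginzburg model}: a Laurent polynomial in \(n\) variables whose constant term series is the regularised quantum period of the Fano variety (see~\cite{CCGGK}).

The polynomial is called \emph{tempered} if the symbol \(\{x_1, \ldots, x_n\}\) extends from the torus to motivic cohomology of the compactified family over \(\Aff^1\). The extended symbol gives a higher normal function, and for this reason temperedness underlies the Hodge-theoretic study of Ap\'{e}ry constants in~\cite{Ker,GKS}.

For \(n = 2\) temperedness is decided by the edge polynomials~\cite{RV}. Doran and Kerr gave sufficient conditions for \(n \leqslant 4\) in~\cite[Section~3]{DK}, and da Silva treated Minkowski polynomials in three variables~\cite{dS}. For \(n = 4\) a second obstruction appears, with values in indecomposable \(K_3\). Doran and Kerr remove it by working over a totally real field. The same device is used by Ovcharenko~\cite[Theorem~1.1]{Ovc}, who proves that \emph{amenable} polynomials in \(n \leqslant 4\) variables are tempered, provided that for \(n = 4\) they are defined over a totally real abelian field. Amenability asks for a reflexive Newton polytope, cyclotomic edge polynomials, face polynomials with factors of lattice width one, a transversality condition, and rationality and reality of various intersections. Ovcharenko checks it by computer for many Fano fourfolds, and asks whether Landau--Ginzburg models of higher-dimensional Fano varieties are tempered in general.

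In this paper we replace these sufficient conditions by a criterion which applies to a larger class of polynomials. We then show that for mirrors of Fano varieties the assumption on the field can be replaced by the Hodge--Riemann relations.

\begin{notation}
Throughout, \(\Qb \subset \CC\), \(n \geqslant 2\), and \(\p \in \Qb[x_1^{\pm}, \ldots, x_n^{\pm}]\) is a Laurent polynomial whose Newton polytope \(\Delta\) contains the origin in its interior. We put
\[
\TT = \mathbb{G}_m^n, \qquad \xi = \{x_1, \ldots, x_n\} \in \HM^n(\TT, \QQ(n)), \qquad
\Omega = \frac{dx_1}{x_1} \wedge \cdots \wedge \frac{dx_n}{x_n}.
\]
A \emph{total space} of \(\p\) is a smooth variety \(U\) with a projective morphism \(f \colon U \to \Aff^1\) and a birational map to \(\TT\) identifying \(f\) with \(\p\). We call \(\p\) \emph{tempered} if \(\xi\) agrees at the generic point with a class in \(\HM^n(U, \QQ(n))\). This does not depend on \(U\), and \(\Omega\) is regular on \(U\) (Lemma~\ref{lemma:total}). In particular, the definition agrees with that of~\cite{Ovc} on amenable polynomials. We consider two conditions.
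\begin{itemize}
\item[(E)] All non-zero roots of the edge polynomials of \(\p\) are roots of unity.
\item[(R)] For \(\p\) and for each of its Galois conjugates, \((2\pi i)^{-n} \int_a \Omega\) is real for every class \(a \in H_n(U(\CC), \QQ)\).
\end{itemize}
\end{notation}

\begin{theorem}\label{theorem:criterion}
Assume one of the following.
\begin{itemize}
\item[(a)] The motive of some total space of \(\p\) is mixed Tate over \(\Qb\), with \(n\) arbitrary.
\item[(b)] We have \(n \leqslant 4\), the polytope \(\Delta\) is reflexive, and for each proper face \(\delta\) the irreducible components of the face hypersurface \(\{\p_\delta = 0\} \subset \mathbb{G}_m^{\dim \delta}\) are rational over \(\Qb\).
\end{itemize}
Then \(\p\) is tempered if and only if it satisfies \textup{(E)} and \textup{(R)}.
\end{theorem}

Amenable polynomials satisfy (b), and we recover the temperedness statement of~\cite[Theorem~1.1]{Ovc} in Remark~\ref{remark:amenable}. In (b) the components may have any singularities and multiplicities, and may intersect in any way.

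Now let \(X\) be a smooth Fano variety with quantum period \(G_X\). The differential module generated by \(G_X\) is always a subquotient of the anticanonical quantum connection (see Subsection~\ref{subsection:quantum}). In higher Picard rank we need the following condition.
\begin{itemize}
\item[(Q)] This module is isomorphic to a submodule of the quantum connection.
\end{itemize}
It holds if the minimal operator annihilating \(G_X\) annihilates the whole \(J\)-function, which is how the quantum differential operator is understood in~\cite[Subsection~3.1]{Ovc}. It also holds if the connection is completely reducible.

\begin{theorem}\label{theorem:fano}
Let \(X\) be a smooth Fano variety of dimension \(n \leqslant 5\) which has Picard rank one or satisfies \textup{(Q)}. Then for any weak Landau--Ginzburg model for \(X\) condition \textup{(E)} implies condition \textup{(R)}. The same is true for any \(n\) if \(X\) satisfies \textup{(Q)} and has no non-zero primitive Hodge classes of odd codimension \(\geqslant 3\).
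\end{theorem}

Here nothing is assumed about faces of dimension greater than one.

\begin{corollary}\label{corollary:fano}
Let \(X\) be as in Theorem~\ref{theorem:fano}, and let \(\p\) be a weak Landau--Ginzburg model for \(X\) satisfying \textup{(a)} or \textup{(b)}. Then \(\p\) is tempered if and only if it satisfies \textup{(E)}.
\end{corollary}

For toric complete intersections we verify (a), (E) and (R) directly.

\begin{theorem}\label{theorem:toric}
Let \(P\) be a smooth toric Fano variety, and let \(L_1, \ldots, L_c\) be nef line bundles such that \(-K_P - \sum L_m\) is ample. Assume that \(n = \dim(P) - c \leqslant 5\). Then every Laurent polynomial obtained from these data by the Przyjalkowski method~\textup{\cite[Section~5]{CKP}} is tempered.
\end{theorem}

This covers all \(738\) Fano fourfolds listed in~\cite{CKP}, and it also applies to fivefolds. Amenable mirrors were found for \(599\) of these fourfolds in~\cite[Proposition~1.2]{Ovc}.

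\begin{remark}
We do not prove that every weak Landau--Ginzburg model for a Fano fourfold satisfying (E) is tempered. The geometric assumption (a) or (b) is used to pass from regulators to motivic classes, and we do not know whether (Q) always holds. For \(n \geqslant 6\) our argument gives no control over primitive classes of odd codimension \(\geqslant 3\). We make no claim about the existence of log Calabi--Yau compactifications.
\end{remark}

\begin{structure}
Section~\ref{section:preliminaries} collects facts on motives, total spaces and the quantum connection. Theorem~\ref{theorem:criterion} is proved in Section~\ref{section:criterion}, Theorem~\ref{theorem:fano} and Corollary~\ref{corollary:fano} in Section~\ref{section:fano}, and Theorem~\ref{theorem:toric} in Section~\ref{section:toric}.
\end{structure}

\section{Preliminaries}\label{section:preliminaries}

\subsection{Motives and regulators}

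We use triangulated motives with rational coefficients and their six operations~\cite{CD}. The cohomological motive of a variety \(Z\) is denoted by \(h(Z)\), so that \(\HM^i(Z, \QQ(j)) = \Hom(\QQ, h(Z)(j)[i])\). We write \(h_B(Z)\) for the version with supports in a closed subset \(B\). A motive is \emph{mixed Tate} over a field if it lies in the thick subcategory generated by the objects \(\QQ(j)\) over that field. All Chow groups and \(K\)-groups are tensored with \(\QQ\).

\begin{fact}\label{fact:motives}
\begin{enumerate}
\item Mixed Tate motives over \(\Qb\) carry a \(t\)-structure, and objects of its heart carry a weight filtration. Every mixed Tate motive is the direct sum of its shifted cohomology objects. The group \(\Hom(\QQ, \QQ(j)[i])\) equals \(\QQ\) for \(i = j = 0\), equals \(K_{2j-1}(\Qb)\) for \(i = 1\), \(j \geqslant 1\), and vanishes otherwise (see~\cite{Lev,DG}).
\item Each embedding \(\Qb \to \CC\) gives a realisation functor to the derived category of mixed Hodge structures~\cite{Hub}. It is injective on \(\Ext^1(\QQ, \QQ(1)) = \Qb^{*} \otimes \QQ\). For \(j \geqslant 2\), an element of \(\Ext^1(\QQ, \QQ(j))\) vanishes if its \emph{real} Hodge realisation vanishes for every embedding (Borel's theorem, see~\cite{BG,DG}).
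\end{enumerate}
\end{fact}

\subsection{Total spaces and the volume form}

Fix a smooth projective toric compactification \(Y\) of \(\TT\) whose fan refines the normal fan of \(\Delta\). Resolving the closure of the graph of \(\p\) in \(Y \times \Aff^1\), we get a total space \(U \supset \TT\) with a morphism \(\pi \colon U \to Y\). We call such total spaces \emph{standard}.

\begin{lemma}\label{lemma:total}
Let \(U\) be a total space of \(\p\).
\begin{enumerate}
\item The form \(\Omega\) is regular on \(U\), and \(\eta = (2\pi i)^{-n}[\Omega]\) spans \(F^n H^n(U, \CC)\). We have \(H^n(U)/W_{2n-2} \simeq \QQ(-n)\).
\item For any other total space \(U'\) there are morphisms \(h(U) \rightleftarrows h(U')\) which preserve \(\eta\) and commute with restriction to a common dense open subset. Hence temperedness and \textup{(R)} do not depend on \(U\).
\end{enumerate}
\end{lemma}

\begin{proof}
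A divisorial valuation along which \(\Omega\) has a pole is a log canonical place of the toric pair \((Y, Y \setminus \TT)\). So the pole is simple and the valuation is toric. Since the origin is interior to \(\Delta\), the function \(\p\) has a pole along every toric valuation. Thus \(\Omega\) is regular on \(U\) and logarithmic at infinity.

The space \(F^n H^n\) consists of logarithmic \(n\)-forms. It is invariant under proper birational maps and injects into the corresponding space of an open subset. Using a standard total space, we embed it into \(F^n H^n(\TT) = \CC\,\Omega\). The class of \(\Omega\) has weight \(2n\) on \(\TT\), and all Hodge types in \(H^n(U)\) satisfy \(p, q \leqslant n\). This proves (1).

For (2), pull back to a common resolution and push forward.
\end{proof}

Condition (R) says that \(\eta = \overline{\eta}\) for all conjugates of \(\p\). The class of the extension
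\begin{equation}\label{equation:extension}
0 \to W_{2n-2} H^n(U) \to H^n(U) \to \QQ(-n) \to 0
\end{equation}
is the difference between \(\eta\) and a rational lift of the generator, taken modulo rational classes. In particular, \(\eta\) is real exactly when~\eqref{equation:extension} splits over \(\RR\).

\begin{lemma}\label{lemma:reflexive}
If \(n = 4\) and \(\Delta\) is reflexive, then a general fibre of \(f\) has \(h^{2,0} = 0\).
\end{lemma}

\begin{proof}
On the Gorenstein toric Fano variety \(\PP_\Delta\) consider the anticanonical pencil \(X_\lambda = \overline{\{\p = \lambda\}}\). Its member \(X_\infty\) is the reduced toric boundary. Take a log resolution of the pencil. Let \(v\) be the valuation of an exceptional divisor, and \(a(v) > 0\) its log discrepancy with respect to \(\PP_\Delta\).

For general \(\lambda\) we have \(v(X_\lambda) = \min(v(X_0), v(X_\infty))\). Moreover, \(v(X_\infty) \leqslant a(v)\), with equality only for toric \(v\). In the latter case \(v(X_0) = 0\), because \(X_0\) contains no torus orbit. Hence \(v(X_\lambda) < a(v)\), and the pair \((\PP_\Delta, X_\lambda)\) is purely log terminal. So \(X_\lambda\) has rational singularities (see~\cite[Chapter~5]{KM}). Finally, \(H^2(X_\lambda, \mathcal{O}) = 0\), because \(H^2(\PP_\Delta, \mathcal{O}) = H^3(\PP_\Delta, \omega) = 0\).
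\end{proof}

\subsection{The quantum connection}\label{subsection:quantum}

Let \(X\) be a smooth Fano \(n\)-fold, and put \(c_1 = c_1(X)\). Let \(A^j \subset H^{2j}(X, \RR)\) be the span of rational Hodge classes, and \(A = \bigoplus A^j\). The hard Lefschetz theorem holds on \(A\). The Hodge--Riemann relations give
\begin{equation}\label{equation:HR}
(-1)^j \int_X v^2 c_1^{n-2j} > 0 \quad \text{for all primitive } v \in A^j \setminus \{0\}.
\end{equation}

Quantum multiplication by \(c_1\) along the anticanonical line is a self-adjoint operator \(c_1 \star_t\), polynomial in \(t\). Its coefficient of \(t^d\) is an algebraic correspondence of degree \(1 - d\), so it preserves \(A\). By the \emph{quantum connection} we mean the differential module
\[
\cQ = A \otimes \RR(t), \qquad \nabla_{t\partial_t} = t\partial_t + c_1 \star_t .
\]
The submodule generated by \(1\) is isomorphic to the module generated by the \(J\)-function, and \(G_X\) is the component of the \(J\)-function in \(H^0(X)\) (see~\cite{GGI,CCGGK}). So the module generated by \(G_X\) is a subquotient of \(\cQ\). The polynomial \(\p\) is a weak Landau--Ginzburg model for \(X\) when \(G_X = \sum_k [\p^k]_0 \, t^k / k!\).

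Let \(\epsilon\) act on \(A^j\) by \((-1)^j\). Counting degrees gives \(\epsilon \circ (c_1 \star_{-t}) = -(c_1 \star_t) \circ \epsilon\). Therefore
\[
S(a, b)(t) = \int_X \epsilon\, a(-t) \cup b(t)
\]
is a flat pairing \([-1]^* \cQ \otimes \cQ \to \RR(t)\), where \([-1]\) is the map \(t \mapsto -t\).

Any subquotient \(\cN\) of \(\cQ\) is regular singular at \(t = 0\) with unipotent monodromy. We denote by \(\cN_0\) the fibre at \(0\) of its Deligne extension with nilpotent residue, and by \(\res\) this residue. The functor \(\cN \mapsto \cN_0\) is exact and compatible with pairings. We have \(\cQ_0 = A\), \(\res = c_1 \cup\), and \(S_0(v, w) = \int_X \epsilon v \cup w\).

\section{Proof of Theorem~\ref{theorem:criterion}}\label{section:criterion}

\subsection{Necessity}

\begin{lemma}\label{lemma:necessity}
Every tempered polynomial satisfies \textup{(E)} and \textup{(R)}.
\end{lemma}

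\begin{proof}
Let \(\Xi\) extend \(\xi\) to a standard total space. Its Betti class lies in \(F^n \cap H^n(U, \QQ(n))\), so it equals \([\Omega]\). Thus \(\eta\) is rational. Conjugates of \(\p\) are tempered as well, which gives~(R).

Let \(\zeta\) be a non-zero root of an edge polynomial. In suitable monomial coordinates \(x, y_1, \ldots, y_{n-1}\), the polynomial \(\p\) is a monomial times a polynomial \(g(x, y)\) with \(g(x, 0) \not\equiv 0\) and \(g(\zeta, 0) = 0\). Then for some \(e \geqslant 1\) the equation \(g(x, y) = 0\) has a solution \(x\) with residue \(\zeta\) in the valued field
\[
\Qb((u_1)) \cdots ((u_{n-1})), \qquad u_i^e = y_i.
\]
This gives a point of the proper fibre \(f^{-1}(0)\), which extends over the valuation ring of \(u_{n-1}\). Pulling back \(\Xi\), we see that the tame symbol of \(\{x, y_1, \ldots, y_{n-1}\}\) along \(u_{n-1}\) vanishes. So does its iterated residue along \(u_{n-1}, \ldots, u_1\), which equals \(\zeta^{\pm e^{n-1}} \in \Qb^{*} \otimes \QQ\).
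\end{proof}

\begin{lemma}\label{lemma:translation}
Assume \textup{(E)}. If some total space carries a class in \(\HM^n(U, \QQ(n))\) with Betti class \([\Omega]\), then \(\p\) is tempered.
\end{lemma}

\begin{proof}
We may take \(U\) standard. By Fact~\ref{fact:motives}(1), the group \(\HM^n(\TT, \QQ(n))\) is spanned by \(\xi\) and by the symbols obtained from \(\xi\) by replacing one \(x_i\) with a constant. So our class restricts to \(\{a_1 x_1, \ldots, a_n x_n\}\) for some \(a \in \TT(\Qb)\). By Lemma~\ref{lemma:necessity}, condition (E) also holds in the coordinates \(a_i x_i\). Hence \(a^m\) is a root of unity for each edge direction \(m\). These directions span \(\QQ^n\), so all \(a_i\) are roots of unity, and the restriction equals \(\xi\).
\end{proof}

\begin{remark}
Mutations preserve total spaces, and they preserve \(\Omega\) up to sign. So among polynomials satisfying (E) temperedness is invariant under mutations.
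\end{remark}

\subsection{The obstruction class}

Let \(U\) be standard, and put \(B = U \setminus \TT\). Consider the localisation triangle
\[
h_B(U) \xrightarrow{\ \iota\ } h(U) \longrightarrow h(\TT) \longrightarrow h_B(U)[1].
\]
The boundary of \(\xi\) is a morphism \(o \colon \QQ(-n)[-n-1] \to h_B(U)\) with \(\iota \circ o = 0\). If \(o = 0\), then \(\p\) is tempered. Following the idea of~\cite{DK}, we study \(o\) on the toric boundary. To allow degenerate polynomials, we do so at the level of motivic sheaves.

Write \(\p = s / s_\infty\), where \(s\) and \(s_\infty\) are sections of the line bundle on \(Y\) defined by \(\Delta\). The section \(s_\infty\) vanishes on all of \(Y \setminus \TT\), so \(\pi(B)\) lies in the base locus \(D = \{s = 0\} \setminus \TT\). For a non-zero cone \(\sigma\) let \(Y_\sigma\) be the closure of the corresponding orbit, and put \(D_\sigma = D \cap Y_\sigma\). The set \(D\) contains no orbit. Its intersection with each orbit is the product of a face hypersurface and a torus.

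\begin{proposition}\label{proposition:boundary}
Assume \textup{(E)}. Then \(o\) factors through a motive \(K\) with an increasing filtration whose graded pieces are
\[
\bigoplus_{\dim \sigma = k} h(D_\sigma)(-k)[-k-1], \qquad k = 1, \ldots, n-2.
\]
The class \(\eta\) is rational modulo the image of \(H^n(K, \CC)\), and this image lies in \(W_{2n-3} H^n(U, \CC)\).
\end{proposition}

\begin{proof}
Let \(\mathcal{E}\) be the fibre of \(\QQ_Y \to j_* \QQ_{\TT}\), where \(j\) is the inclusion. The boundary of \(Y\) has simple normal crossings. By the Mayer--Vietoris resolution and purity, \(\mathcal{E}\) has an increasing filtration with graded pieces \(\bigoplus_{\dim \sigma = k} \QQ_{Y_\sigma}(-k)[-k-1]\), where \(1 \leqslant k \leqslant n\).

Let \(\mathcal{E}_U\) be the analogous fibre on \(U\). The sheaf \(\pi_* \mathcal{E}_U\) is supported on \(D\), so the natural morphism \(\mathcal{E} \to \pi_* \mathcal{E}_U\) factors through \(\mathcal{E}|_D\). Hence \(o\) factors through \(R\Gamma(D, \mathcal{E}|_D)\). Let \(K\) be the step \(k \leqslant n-2\) of the induced filtration on this motive.

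Since \(D\) avoids the fixed points, the quotient by \(K\) is the piece \(k = n-1\). For \(\dim \sigma = n-1\) the iterated residue of \(\xi\) along the corresponding one-dimensional orbit is, up to inversion, its coordinate \(x_\sigma\). So the image of our class in the quotient is the collection of restrictions \(x_\sigma|_{D_\sigma} \in \HM^1(D_\sigma, \QQ(1))\). These are the roots of the edge polynomials, and they give zero by (E). Thus the class lifts to \(K\).

The varieties \(D_\sigma\) are proper. So \(H^n(K)\) has weights \(\leqslant 2n-3\), and \(H^{n+1}(K)\) has weights \(\leqslant 2n-2\). Therefore the Hodge realisation of the lift lies in \(\Ext^1(\QQ(-n), H^n(K))\). By the localisation triangle, its image in \(\Ext^1(\QQ(-n), W_{2n-2} H^n(U))\) is the class of~\eqref{equation:extension}, up to sign. This gives the last assertion.
\end{proof}

\subsection{Mixed Tate total spaces}

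\begin{proof}[Proof of Theorem~\ref{theorem:criterion} in case \textup{(a)}]
Assume (E) and (R), and let \(U\) be a mixed Tate total space. By Fact~\ref{fact:motives}(1), the sequence~\eqref{equation:extension} is the realisation of an extension of mixed Tate motives. Let \(e \in \Ext^1(\QQ(-n), W_{2n-2})\) be its class.

Suppose that \(e \neq 0\). Choose the largest \(j \geqslant 1\) such that \(e\) comes from a class \(e'\) in \(\Ext^1(\QQ(-n), W_{2n-2j})\). Then \(e'\) has a non-zero image \(e_j\) in \(\Ext^1(\QQ(-n), \Gr^W_{2n-2j})\), which is a sum of copies of \(K_{2j-1}(\Qb)\).

If \(j = 1\), then the Hodge realisation of \(e_j\) vanishes, because \(\eta\) is rational modulo \(W_{2n-3}\) by Proposition~\ref{proposition:boundary} and Lemma~\ref{lemma:total}(2). Let \(j \geqslant 2\). For real Hodge structures the map
\[
\Ext^1(\RR(-n), W_{2n-2j}) \to \Ext^1(\RR(-n), W_{2n-2})
\]
is injective for weight reasons. So (R) implies that the real realisation of \(e'\), and hence of \(e_j\), vanishes for every embedding. In both cases we contradict Fact~\ref{fact:motives}(2).

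Thus \(e = 0\). A splitting gives a morphism \(\QQ(-n)[-n] \to h(U)\) with Betti class \([\Omega]\), and Lemma~\ref{lemma:translation} applies. The converse is Lemma~\ref{lemma:necessity}.
\end{proof}

\subsection{Rational face hypersurfaces}

In case (b) resolving the singularities may introduce non-Tate motives. The obstruction can then involve homologically trivial cycles, which (R) does not detect. We remove them by a correspondence, in the spirit of~\cite{BS,Mur}.

\begin{lemma}\label{lemma:retraction}
Let \(n = 4\), let \(U\) be standard, and assume that a general fibre of \(f\) has \(h^{2,0} = 0\). Then \(\iota\) identifies \(H^4_{\mathcal{M}, B}(U, \QQ(2))\) with \(\CH^2(U)\). Moreover, there is a morphism \(\widetilde{\Gamma} \colon h(U) \to h_B(U)\) such that \(\widetilde{\Gamma} \iota z = z\) whenever \(\iota z \in \CH^2(U)\) is homologically trivial.
\end{lemma}

\begin{proof}
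The first assertion holds because \(\HM^i(\TT, \QQ(2)) = 0\) for \(i = 3, 4\).

\emph{Step 1: the Abel--Jacobi map is injective.} We may work over \(\CC\). The same vanishing for \(\TT\) holds in absolute Hodge cohomology. Choose a closed subset \(Z \subset B\) of dimension \(\leqslant 2\) such that \(B^\circ = B \setminus Z\) is smooth. In both theories there is an exact sequence
\[
H^1(B^\circ, \QQ(1)) \to H^4_Z(U, \QQ(2)) \to H^4_B(U, \QQ(2)) \to H^2(B^\circ, \QQ(1)).
\]
The realisation is bijective on the first two terms and injective on the last one (see~\cite[Section~2]{EV}). So it is injective on the third term. Hence homologically trivial classes in \(\CH^2(U)\) inject into \(\Ext^1(\QQ, H^3(U)(2))\). It remains to find an endomorphism \(\Gamma\) of \(h(U)\) which factors through \(\iota\) and is the identity on \(H^3(U)\).

\emph{Step 2: for a smooth curve \(C\), any morphism \(h(C)(-1)[-2] \to h(U)\) factors through \(\iota\).} The motive \(h(\TT)\) is a sum of copies of \(\QQ(-i)[-i]\), and
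\[
\Hom(h(C)(-1)[-2], \QQ(-i)[-i]) = H^{q+2}_{\mathcal{M}, c}(C, \QQ(q)), \qquad q = 2 - i.
\]
This group lies in an exact sequence between \(\HM^{q+1}(\overline{C} \setminus C, \QQ(q))\) and \(\HM^{q+2}(\overline{C}, \QQ(q))\), where \(\overline{C}\) is the smooth completion. Both vanish for dimension reasons.

We now treat separately the two ends of the Leray sequence
\[
0 \to H^1(\Aff^1, R^2 f_* \QQ) \to H^3(U) \to H^0(\Aff^1, R^3 f_* \QQ) \to 0.
\]
Curves are allowed to be disconnected.

\emph{Step 3: the subspace.} Since \(h^{2,0} = 0\), the groups \(H^2\) and \(H^4\) of the geometric generic fibre have dual bases of algebraic classes \(d_l\) and \(c_l\). They are defined over a finite cover \(C \to \Aff^1\), of degree \(m\) say, with \(C\) smooth. Extend them to a resolution \(U_C\) of \(U \times_{\Aff^1} C\), with projections \(e \colon U_C \to U\) and \(q \colon U_C \to C\). Put
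\[
\Gamma_1(u) = \frac{1}{m} \sum_l e_* \bigl( d_l \cdot q^* q_* (c_l \cdot e^* u) \bigr).
\]
Each summand factors through \(h(C)(-1)[-2]\). In cohomology \(\Gamma_1\) is induced by an endomorphism of \(Rf_* \QQ\) which is generically the identity on \(R^2 f_* \QQ\). So the image of \(1 - \Gamma_1\) on this sheaf has finite support. Hence \(1 - \Gamma_1\) vanishes on \(H^1(\Aff^1, R^2 f_* \QQ)\).

\emph{Step 4: the quotient.} Let \(\nu \colon F \to U\) be the disjoint union of one smooth fibre and of resolutions of the components of all singular fibres. The image of \(H^3(U)\) in the cohomology of a fibre is pure of weight \(3\), so it injects into the cohomology of the resolution. Hence the kernel of \(\nu^*\) on \(H^3(U)\) is \(H^1(\Aff^1, R^2 f_* \QQ)\).

By weights, the image \(I = \nu^* H^3(U)\) is also the image of \(H^3(\overline{U})\), where \(\overline{U}\) is a smooth projective compactification. The group \(H^3(\overline{U})\) restricts to zero on \(\TT\), so it is spanned by Gysin images of the groups \(H^1\) of resolved boundary divisors. By the Lefschetz theorem on \((1,1)\)-classes there are a smooth projective curve \(C_1\) and a morphism \(\alpha \colon h(C_1)(-1)[-2] \to h(U)\) with \(\nu^* \alpha H^1(C_1) = I\).

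Let \(\ell\) be an ample class on \(F\). In the same way there are a smooth projective curve \(C_2\) and \(\beta \colon h(C_2)(-1)[-2] \to h(F)\) such that \(\beta H^1(C_2) = I + \ell H^1(F)\). This Hodge substructure is the sum of \(\ell H^1(F)\) and a substructure of the primitive part, so the cup product is non-degenerate on it. Therefore the transpose \({}^t\beta \colon h(F) \to h(C_2)(-1)[-2]\) is injective on \(I\).

By semisimplicity there is a Hodge morphism \(\mu \colon H^1(C_2) \to H^1(C_1)\) such that \(\nu^* \alpha \mu \, {}^t\beta\) is the identity on \(I\). It is induced by a divisor on \(C_2 \times C_1\). Put \(\Gamma_2 = \alpha \mu \, {}^t\beta \nu^*\). Then \(1 - \Gamma_2\) maps \(H^3(U)\) into \(\ker \nu^*\).

Thus \(\Gamma = \Gamma_1 + \Gamma_2 - \Gamma_1 \Gamma_2\) is the identity on \(H^3(U)\). It factors through \(\iota\) by Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:criterion} in case \textup{(b)}]
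Assume (E) and (R), and let \(K\) be as in Proposition~\ref{proposition:boundary}. For a ray \(\rho\) let \(\widetilde{D}_\rho\) be the disjoint union of resolutions of the components of \(D_\rho\). We claim that the morphism \(h(D_\rho)(-1)[-2] \to h_B(U)\) factors through \(h(\widetilde{D}_\rho)(-1)[-2]\).

Indeed, this morphism is the pull-back by \(\pi\) followed by the product with the class of the divisor \(\pi^* Y_\rho = \sum m_i B_i\). For each \(i\) choose a smooth alteration \(B_i' \to B_i\) such that \(B_i' \to D_\rho\) lifts to \(\widetilde{D}_\rho\). Our morphism is a rational combination of the pull-backs to \(B_i'\) followed by the Gysin maps. This proves the claim.

Let \(\widetilde{K}\) be the push-out of \(K\) along the morphisms \(h(D_\rho) \to h(\widetilde{D}_\rho)\) on the first step of the filtration. Then \(o\) factors through \(\widetilde{K}\). For \(n = 2\) we have \(\widetilde{K} = 0\). For \(n = 3\) the motive \(\widetilde{K}\) is a sum of copies of \(h(\PP^1)(-1)[-2]\), and \(\HM^2(\PP^1_{\Qb}, \QQ(2)) = 0\). In both cases \(o = 0\).

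Let \(n = 4\). The components of \(\widetilde{D}_\rho\) are smooth rational surfaces, and for \(\dim \sigma = 2\) the curve \(D_\sigma\) has rational components. So \(\widetilde{K}\) is mixed Tate. Its fourth cohomology is built from \(H^2(\widetilde{D}_\rho)(-1)\) and \(H^1(D_\sigma)(-2)\), hence is a sum of copies of \(\QQ(-2)\). Its fifth cohomology is a sum of copies of \(\QQ(-3)\). By Fact~\ref{fact:motives}(1) we obtain a finite sum
\[
o = \sum_l \kappa_l \cup z_l, \qquad \kappa_l \in K_3(\Qb), \quad z_l \in H^4_{\mathcal{M}, B}(U, \QQ(2)) = \CH^2(U).
\]
After a linear change we may assume that the cohomology classes of \(z_1, \ldots, z_r\) are linearly independent and that the other \(z_l\) are homologically trivial. By comparison with \'{e}tale cohomology, this holds for all embeddings of \(\Qb\) at once.

Up to sign, the class of~\eqref{equation:extension} is \(\sum_{l \leqslant r} \mathrm{reg}(\kappa_l) \otimes [z_l]\), where \(\mathrm{reg}\) is the Hodge realisation. The inclusion \(\bigoplus_{l \leqslant r} \RR [z_l] \subset W_6 H^4(U, \RR)\) induces an injection on \(\Ext^1(\RR(-4), -)\) for weight reasons. So by (R) all real regulators of \(\kappa_1, \ldots, \kappa_r\) vanish, and these elements are zero by Fact~\ref{fact:motives}(2).

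Only homologically trivial \(z_l\) remain. Lemmas~\ref{lemma:reflexive} and~\ref{lemma:retraction} give \(o = \widetilde{\Gamma} \circ \iota \circ o = 0\). The converse is again Lemma~\ref{lemma:necessity}.
\end{proof}

\begin{remark}
Reflexivity was used only for \(n = 4\), through Lemma~\ref{lemma:reflexive}. So it can be replaced by the assumption that a general fibre is birational to a Calabi--Yau threefold. Rationality was used only to know that the resolved components have Tate motives. Given Bloch's conjecture, a proof of which is presented in the preprint~\cite{OAI}, it is enough that they carry no holomorphic forms of positive degree.
\end{remark}

\subsection{Real polynomials}

Put \(k_0 = \Qb \cap \RR\).

\begin{proposition}\label{proposition:real}
Let \(\p\) be defined over \(k_0\) and satisfy \textup{(E)}. Then \(\eta\) is real in each of the following cases:
\begin{enumerate}
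\item \(n \leqslant 5\), and some total space is defined and mixed Tate over \(k_0\);
\item \(n = 4\), and the curves \(D_\sigma\) and the geometric components of the surfaces \(D_\rho\) are defined and mixed Tate over \(k_0\).
\end{enumerate}
\end{proposition}

\begin{proof}
Take \(U\) over \(k_0\). Let \(F_\infty\) be the involution induced by complex conjugation on \(U(\CC)\), and put \(\theta = (-1)^n F_\infty\). Then \(\theta \eta = \overline{\eta}\), so \(\eta - \overline{\eta}\) is anti-invariant. For a mixed Tate motive over \(k_0\), the involution \(F_\infty\) acts on \(\Gr^W_{2m}\) by \((-1)^m\). Recall also that \(H^n(U)\) has weights \(\geqslant n\).

In case (1) the space \(W_{2n-3} H^n(U)\) is therefore pure of weight \(2n-4\), and \(\theta\) is the identity on it. It contains \(\eta - \overline{\eta}\) by Proposition~\ref{proposition:boundary}, so \(\eta = \overline{\eta}\).

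In case (2) take \(U\) standard. The image of \(H^4(K)\) is built from subquotients of \(\Gr^W_2 H^2(D_\rho)(-1)\) and \(H^1(D_\sigma)(-2)\). The first space embeds into the sum of the corresponding spaces for the components of \(D_\rho\). So \(\theta\) is the identity on this image, and we conclude in the same way.
\end{proof}

\begin{remark}\label{remark:amenable}
Let \(\p\) be an amenable polynomial in four variables over a totally real field. We read the reality condition of~\cite[Definition~4.3]{Ovc} in every real embedding of this field. By that definition the face polynomials split into factors of width one, so the edge roots are \(\pm 1\). For a two-dimensional face the components are then copies of \(\mathbb{G}_m\) with some of the points \(\pm 1\) removed, and they meet in real points. A component \(\{Fz + G = 0\}\) for a facet is the union of \(\{FG \neq 0\} \subset \mathbb{G}_m^2\) and \(\{F = G = 0\} \times \mathbb{G}_m\). Here \(F\) and \(G\) divide face polynomials, and \(\{F = G = 0\}\) consists of real points.

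So all conjugates of \(\p\) satisfy Proposition~\ref{proposition:real}(2), and \(\p\) is tempered by Theorem~\ref{theorem:criterion}. Neither transversality nor the assumption that the field is abelian is needed.
\end{remark}

\section{Proof of Theorem~\ref{theorem:fano} and Corollary~\ref{corollary:fano}}\label{section:fano}

The plan is to repeat the proof of Proposition~\ref{proposition:real}(1) on a direct summand of \(H^n(U)\). To find the action of complex conjugation there, we compare two sign conditions on one bilinear form. The first comes from the Hodge theory of \(U\), and the second from~\eqref{equation:HR}.

Both have a history. The limit Hodge structure of a Fourier transform was studied by Sabbah~\cite{Sab}. The Hodge--Riemann relations on the quantum side were used by Iritani~\cite{Iri}. The Hodge--Tate property of Landau--Ginzburg models is discussed by Shamoto~\cite{Sha}, following~\cite{KKP}.

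For a nilpotent operator \(N\) on a vector space \(M\) put
\[
P_k(M) = \ker N^{k+1} / (\ker N^k + N \ker N^{k+2}), \qquad k \geqslant 0.
\]
The dimension of this space is the number of Jordan blocks of size \(k+1\). If \(N\) is skew for a non-degenerate form \((\ ,\ )\), then \((a, N^k b)\) is a non-degenerate form on \(P_k(M)\).

\subsection{The local system of the constant term series}

Let \(\lambda\) be the coordinate on \(\Aff^1\), and let \(\jmath\) be the inclusion of the set of regular values of \(f\). Let \(\VV\) be a subvariation of \(R^{n-1} f_* \QQ\) on this set. Denote by \(V\) its fibre near infinity with the limit mixed Hodge structure, and by \(T\) the monodromy along a large anticlockwise circle in the \(\lambda\)-plane. We regard elements of \(V\) as cycles on a fibre by Poincar\'{e} duality.

\begin{fact}\label{fact:hodge}
\begin{enumerate}
\item The complex \(\jmath_* \VV[1-n]\) is a direct summand of \(Rf_* \QQ\), compatibly with Hodge structures. The quotient of \(H^n(U)\) by \(H^1(\Aff^1, R^{n-1} f_* \QQ)\) is pure of weight \(n\) (see~\cite{Sai}).
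\item There is an exact sequence of mixed Hodge structures
\[
0 \to \IH^1(\PP^1, \VV) \to H^1(\Aff^1, \jmath_* \VV) \to \coker(T - 1)(-1) \to \IH^2(\PP^1, \VV),
\]
whose outer terms are pure of weights \(n\) and \(n+1\). If \(\VV\) is primitive, then the intersection form times \((-1)^{n(n-1)/2}\) polarises \(\IH^1(\PP^1, \VV)\) (see~\cite{Zuc}).
\item If \(\VV\) is primitive and \(T = e^N\) is unipotent, then \((-1)^{(n-1)(n-2)/2} \, \alpha \cdot N^k \beta\) polarises \(P_k(V)\) (see~\cite{Sch}).
\item Integration against \(e^{tf}\) identifies \(H_n(U, \{\operatorname{Re}(tf) \ll 0\}; \CC)\) with the solution space of the Gauss--Manin connection on \(H^n_{\mathrm{dR}}(U, d + t\,df)\). The intersection pairing between these groups for \(-t\) and \(t\) is induced by a flat pairing defined over \(\CC(t)\) (see~\cite{Hie,FSY}).
\end{enumerate}
\end{fact}

By Lemma~\ref{lemma:total} and parts (1) and (2), the monodromy of \(R^{n-1} f_* \CC\) at infinity has exactly one unipotent Jordan block of size \(n\). So exactly one irreducible summand has such a block, and this summand has multiplicity one. By uniqueness it is defined over \(\QQ\) and is a subvariation. It is primitive, since the blocks of \(R^{n-3} f_* \CC\) are smaller.

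From now on \(\VV\) denotes this absolutely irreducible summand, and we put
\[
H = H^1(\Aff^1, \jmath_* \VV).
\]
This is a direct summand of \(H^n(U)\) containing the weight \(2n\) part. Hence \(\eta \in H_{\CC}\). Dually, the compact torus \(\gamma = \{|x_1| = \cdots = |x_n| = 1\}\) spans \(W_{-2n} H^\vee\).

Let \(\cG\) and \(M\) be the summands corresponding to \(\VV\) in the Gauss--Manin connection and in \(H_n(U, \{\operatorname{Re} f \ll 0\}; \QQ)\), respectively. Then \(\cG\) is the generic fibre of the Fourier transform of the simple \(\mathcal{D}\)-module defined by \(\jmath_* \VV\). The Fourier transform is an equivalence of categories, so \(\cG\) is irreducible over \(\CC(t)\) and determines \(\VV_{\CC}\). For \(a \in M_{\CC}\) and \(t > 0\) put
\[
I_a(t) = (2\pi i)^{-n} \int_a e^{tf} \, \Omega .
\]
We have \(I_\gamma = \sum [\p^k]_0 \, t^k / k! \neq 0\). By irreducibility, \(\cG\) is isomorphic to the module generated by \(I_\gamma\), and the map \(a \mapsto I_a\) is injective.

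\begin{lemma}\label{lemma:involution}
Assume that \(I_\gamma\) has real coefficients. Then there is a \(\QQ\)-linear involution \(\theta\) of \(M\) such that \(I_{\theta a} = \overline{I_a}\) for \(a \in M\). It preserves \(H^\vee \subset M\). The dual involution of \(H\) preserves \(W_\bullet\), exchanges \(F^\bullet\) with \(\overline{F}{}^\bullet\), and maps \(\eta\) to \(\overline{\eta}\).
\end{lemma}

\begin{proof}
The conjugate polynomial \(\overline{\p}\) has the same series \(I_\gamma\). Hence \(\cG_{\overline{\p}} \simeq \cG_{\p}\), and the rational vector space \(\Hom(\VV_{\overline{\p}}, \VV_{\p})\) is one-dimensional. By the theorem of the fixed part~\cite{Sch} it is a Hodge structure of weight \(0\). So a generator is an isomorphism of variations.

Complex conjugation of total spaces gives a map \(M_{\p} \to M_{\overline{\p}}\). Let \(\theta\) be its composition with the map induced by this generator. It preserves \(H^\vee\) and acts on the filtrations as stated. Moreover, \(I_{\theta a} = \kappa \overline{I_a}\) for a constant \(\kappa\), because an isomorphism \(\cG_{\overline{\p}} \simeq \cG_{\p}\) is unique up to a scalar.

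Rescale the generator so that \(\theta \gamma = \gamma\). Then \(\kappa = 1\), and consequently \(\theta^2 = 1\). Letting \(t \to 0\) for \(a \in H^\vee\), we get \(\theta \eta = \overline{\eta}\).
\end{proof}

\subsection{Signs on the Landau--Ginzburg side}

A class \(a \in M\) is represented by a cycle which goes to infinity over the negative real ray. Turning this end once anticlockwise defines the monodromy \(T\) on \(M\). Let \(a^+\) be the result of a half-turn, and put \(\chi(a, b) = a^+ \cdot b\).

\begin{lemma}\label{lemma:B-side}
Assume that \(T = e^N\) is unipotent on \(M\). Then \(N^k\) identifies \(P_k(M)\) with \((\Gr^W_{n+k} H)^\vee\). If \(n + k\) is even, then \((-1)^{n(n-1)/2} \chi(a, N^k b)\) polarises this Hodge structure.
\end{lemma}

\begin{proof}
As \(\VV\) has no invariants, there is an exact sequence \(0 \to H^\vee \to M \xrightarrow{\partial} V \to 0\). Let \(\tau \colon V \to M\) send a cycle to the chain that it sweeps out over a large anticlockwise circle. Then \(T - 1 = \tau \partial\). An outgoing ray meets this circle once and positively, and the fibre cycles have real dimension \(n-1\). Hence
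\begin{equation}\label{equation:tube}
\chi(a, \tau \beta) = (-1)^{n-1} \, \partial a \cdot \beta .
\end{equation}
So \(\tau\) is injective and \(\ker N = H^\vee\). Thus \(\partial\) induces isomorphisms \(P_k(M) \simeq P_{k-1}(V)\) for \(k \geqslant 1\).

The dual of the sequence in Fact~\ref{fact:hodge}(2) is, up to Tate twist,
\[
0 \to \ker(N|_V) \xrightarrow{\ \tau\ } H^\vee \to \IH^1(\PP^1, \VV)^\vee \to 0.
\]
The image of its first map is \(\ker N \cap NM\). So \(P_0(M) = \IH^1(\PP^1, \VV)^\vee\), and \(\chi\) induces the intersection form on it. Fact~\ref{fact:hodge}(2) settles the case \(k = 0\).

Let \(k \geqslant 1\) and \(b \in \ker N^{k+1}\). Then \(N^k b = (T-1) N^{k-1} b = \tau N^{k-1} \partial b\). The map \(N^{k-1}\) identifies \(P_{k-1}(V)\) with the graded piece of \(\ker(N|_V)\) of weight \(n - k\), and \(\tau\) identifies this piece with \((\Gr^W_{n+k} H)^\vee\). By~\eqref{equation:tube},
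\[
\chi(a, N^k b) = (-1)^{n-1} \, \partial a \cdot N^{k-1} \partial b.
\]
Since \((n-1) + (n-1)(n-2)/2 = n(n-1)/2\), we conclude by Fact~\ref{fact:hodge}(3).
\end{proof}

\subsection{Signs on the Fano side}

For the rest of the section \(\p\) is a weak Landau--Ginzburg model for \(X\). We assume that either (Q) holds, or \(n \leqslant 5\) and \(X\) has Picard rank one.

Since \(I_\gamma = G_X\), the module generated by \(G_X\) over \(\RR(t)\) is a real form of \(\cG\), which we denote by the same letter. It is a subquotient of \(\cQ\), so \(T\) is unipotent on \(M\). By Lemma~\ref{lemma:B-side} we have \(P_n(M) \neq 0\). Therefore \(\res^n \neq 0\) on \(\cG_0\).

\begin{lemma}\label{lemma:A-side}
The pairing \(S\) induces a non-degenerate flat pairing on \(\cG\). We have \(P_k(\cG_0) = 0\) if \(n - k\) is odd. If \(k = n - 2j\), then \((-1)^j S_0(v, \res^k w)\) is positive definite on \(P_k(\cG_0)\), and \(\dim P_k(\cG_0) \leqslant \dim A^j_{\mathrm{prim}}\).
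\end{lemma}

\begin{proof}
Let \(v, w \in A\) be annihilated by \(\res^{k+1}\). By hard Lefschetz their components in \(A^i\) vanish for \(2i < n - k\). Hence \(S_0(v, \res^k w) = 0\) if \(n - k\) is odd. If \(k = n - 2j\), then the components \(v_j, w_j \in A^j\) are primitive, and
\[
S_0(v, \res^k w) = (-1)^j \int_X v_j \, w_j \, c_1^k.
\]
By~\eqref{equation:HR} the form \(S_0(v, \res^k w)\) is thus positive semi-definite on \(\ker \res^{k+1}\), and it factors through \(A^j_{\mathrm{prim}}\). We use it on \(P_k\) with the normalisation
\begin{equation}\label{equation:normalised}
S_k(v, w) = (-1)^j \int_X v_j \, w_j \, c_1^k = S_0(v, \res^k w);
\end{equation}
the sign \((-1)^j\) in the statement is the one displayed here, so the assertion to be proved is that \(S_k\) is positive definite.

Note that \(S\) is non-zero on any submodule \(\cN \subset \cQ\) with \(\res^n \cN_0 \neq 0\), because then \(\cN_0\) contains a vector with non-zero component in \(A^0\). Under (Q) we apply this to \(\cN = \cG\). By irreducibility \(S\) is non-degenerate on \(\cG\). So the forms \(S_0(v, \res^k w)\) on the spaces \(P_k(\cG_0)\) are non-degenerate, and all assertions follow.

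Now let \(X\) have Picard rank one and \(n \leqslant 5\). Let \(\cN \subset \cQ\) be a minimal submodule having \(\cG\) as a composition factor. Then \(\cG = \cN / \cK\) for a submodule \(\cK\), and every non-zero quotient of \(\cN\) has \(\cG\) as a factor. Since \(\res^n A = \RR c_1^n\) and \(\res^n \cG_0 \neq 0\), we have \(c_1^n \notin \cK_0\) and \(\res^n \cK_0 = 0\). So \(\cG\) is not a factor of \([-1]^* \cK^\vee\), and the morphism \(\cN \to [-1]^* \cK^\vee\) defined by \(S\) is zero. Thus \(S\) descends to a non-zero, hence non-degenerate, pairing on \(\cG\).

Take \(v \in \cN_0\) with \(\res^{k+1} v \in \cK_0\), and assume first that \(k \geqslant n - 4\). We have \(A^1_{\mathrm{prim}} = 0\), and \(\res^{k+1}\) annihilates primitive classes of codimension \(\geqslant 2\). So \(\res^{k+1} v\) is a polynomial in \(c_1\). It must vanish, because \(\cK_0\) is stable under \(\res\) and does not contain \(c_1^n\). So the first paragraph applies to such \(v\), and we conclude as before.

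The remaining case is \(n = 5\), \(k = 0\). If \(\res v \in \cK_0\), then \(\res^2 v = 0\) by the case \(k = 1\). Moreover, \(S_0(v, \res v) = 0\), because \(\cK_0\) is orthogonal to \(\cN_0\). By~\eqref{equation:HR} we get \(v_2 = 0\), so \(v \in A^{\geqslant 3}\). The form \(S_0\) vanishes on this space, hence \(P_0(\cG_0) = 0\).
\end{proof}

\subsection{Comparison of signs}

\begin{proposition}\label{proposition:signs}
All weights of \(H\) are even. The piece \(\Gr^W_{2n-2j} H\) has type \((n-j, n-j)\) and dimension at most \(\dim A^j_{\mathrm{prim}}\), and \(\theta\) acts on it by \((-1)^j\).
\end{proposition}

\begin{proof}
The space \(M_{\CC}\) consists of flat sections of \(\cG^\vee\) over \(t > 0\). They have the form \(\Phi(t) \, t^{-\res} v\), where \(\Phi\) is a real convergent series with \(\Phi(0) = 1\). Identifying \(\cG_0^\vee\) with \(\cG_0\) by \(S_0\), we get \(M_{\CC} \simeq \cG_0 \otimes \CC\). An anticlockwise turn in \(\lambda\) is a clockwise turn in \(t\), so \(N = 2\pi i \, \res\). The real subspace \(\cG_0\) consists of those \(a\) for which \(I_a\) is real. By Lemma~\ref{lemma:involution}, it is the fixed locus of the antilinear involution \(a \mapsto \theta \overline{a}\).

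As \(\cG\) is absolutely irreducible, a flat pairing between \([-1]^* \cG^\vee\) and \(\cG^\vee\) is unique up to a scalar. So Fact~\ref{fact:hodge}(4) shows that \(\chi(v, w)\) is a non-zero constant multiple of \(S_0(e^{\pi i \res} v, w)\). Let \(k = n - 2j\). Since \((2\pi i)^k = (2\pi i)^n (-4\pi^2)^{-j}\), on \(P_k\) we get
\begin{equation}\label{equation:comparison}
(-1)^{n(n-1)/2} \chi(v, N^k w) = C \, (-4\pi^2)^{-j} \, S_k(v, w).
\end{equation}
Here \(C \in \CC^*\) does not depend on \(j\), and \(S_k\) is the positive definite form~\eqref{equation:normalised} on \(P_k(\cG_0)\).

Lemmas~\ref{lemma:B-side} and~\ref{lemma:A-side} give the assertions on weights and dimensions. Complex conjugation reverses turns, so \(\theta N = -N \theta\). The involution \(a \mapsto \theta \overline{a}\) preserves each Hodge component of \(P_k(M)_{\CC}\). So each non-zero component contains a non-zero vector of \(P_k(\cG_0)\). A component of type \((p, q)\) with \(p \neq q\) is isotropic for the left side of~\eqref{equation:comparison}, while \(S_k\) is definite. Hence only \(p = q\) occurs.

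By Lemma~\ref{lemma:B-side} the left side of~\eqref{equation:comparison} is now positive definite on \(P_k(M)_{\RR}\). Take a non-zero vector \(a\) in this space. If \(\theta a = a\), then \(a \in P_k(\cG_0)\), and so \((-1)^j C > 0\). If \(\theta a = -a\), then \(ia \in P_k(\cG_0)\), and so \((-1)^j C < 0\). Thus \(C\) is real, and \(\theta\) acts on \(P_k(M)\) by \((-1)^j \operatorname{sign}(C)\).

Since \(\theta N^k = (-1)^n N^k \theta\), the involution acts on \(\Gr^W_{2n-2j} H\) by \((-1)^j\) times a sign independent of \(j\). This sign is positive, because \(\theta \gamma = \gamma\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:fano}]
By Proposition~\ref{proposition:boundary} we have \(\eta - \overline{\eta} \in W_{2n-3} H_{\CC}\). The graded pieces of this space correspond to \(j \geqslant 2\) in Proposition~\ref{proposition:signs}. Those with odd \(j \geqslant 3\) vanish, since \(A^j_{\mathrm{prim}} = 0\). For \(n \leqslant 5\) this is automatic, as primitive classes have codimension at most \(n/2\).

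So the involution \(\theta\) is the identity on \(W_{2n-3} H\). But \(\theta(\eta - \overline{\eta}) = \overline{\eta} - \eta\), hence \(\eta\) is real. The series \(G_X\) has rational coefficients, so each Galois conjugate of \(\p\) is again a weak Landau--Ginzburg model for \(X\) satisfying (E). This proves (R).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:fano}]
Combine Theorems~\ref{theorem:criterion} and~\ref{theorem:fano}.
\end{proof}

\begin{remark}
Proposition~\ref{proposition:signs} does not use (E). Its weight \(n\) part bounds the ramification defect \(\dim \IH^1(\PP^1, \VV)\) by the dimension of the space of middle-dimensional primitive Hodge classes on \(X\). So under our assumptions the inequality conjectured in~\cite[Subsection~3.1]{Ovc} holds for \(\VV\).
\end{remark}

\section{Proof of Theorem~\ref{theorem:toric}}\label{section:toric}

We recall the construction of~\cite[Section~5]{CKP}. Let \(b_i \in \Lambda \simeq \mathbb{Z}^{n+c}\) be the ray generators of the fan of \(P\). One chooses a partition of the indices into non-empty sets \(S_0, \ldots, S_c\) such that, for \(m \geqslant 1\), the toric divisors indexed by \(S_m\) add up to \(L_m\). The divisors indexed by \(S_0\) then add up to an ample class. One also chooses a subset \(J \subset S_0\) whose divisors form a basis of the Picard group in which each \(L_m\) has non-negative coordinates. Then \(\{b_i\}_{i \notin J}\) is a basis of \(\Lambda\). Put
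\[
g_m = \sum_{i \in S_m} x^{b_i}, \qquad Z = \{g_1 = \cdots = g_c = 1\} \subset \Spec \QQ[\Lambda].
\]

For \(m \geqslant 1\) and \(i \in S_m\) substitute \(x^{b_i} = y_i / h_m\), where \(h_m = \sum_{i \in S_m} y_i\) and one \(y_i\) in each group equals \(1\). For \(i \in S_0 \setminus J\) put \(x^{b_i} = y_i\). This identifies \(Z\) with an open subset of \(\mathbb{G}_m^n\). Each \(x^{b_i}\) with \(i \in S_0\) becomes a monomial times a product of non-negative powers of the \(h_m\). The resulting Laurent polynomial is \(\p = g_0|_Z\), up to an additive constant, which does not affect temperedness.

Put \(\nabla_m = \{0\} \cup \{b_i : i \in S_m\}\). For a linear function \(w \colon \Lambda \to \RR\) let \(\mu_m(w) \leqslant 0\) be its minimum on \(\nabla_m\), and let \(F_m \subset \nabla_m\) be the subset where the minimum is attained. Fix an element of each \(F_m\). Let \(F_m'\) be the set of differences between the other elements of \(F_m\) and the fixed one.

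\begin{lemma}\label{lemma:simplex}
The vectors of \(F_1', \ldots, F_c'\) together form part of a basis of \(\Lambda\). If \(\mu_0(w) < 0\), then the same holds for \(F_0', F_1', \ldots, F_c'\).
\end{lemma}

\begin{proof}
It is enough to show that the non-zero elements of the corresponding sets \(F_m\) form part of a basis. In the first case this holds by the choice of \(J\).

Let \(\phi_m\) be the piecewise linear function on the fan of \(P\) which equals \(1\) on \(b_i\) for \(i \in S_m\) and \(0\) on the other generators. It is convex by nefness, and \(\phi_0\) is strictly convex by ampleness. If \(\mu_0(w) < 0\), then
\[
\psi = w - \sum_{m=0}^{c} \mu_m(w) \, \phi_m
\]
is strictly convex. It is non-negative on all \(b_i\), hence everywhere. It vanishes on the non-zero elements of the sets \(F_m\), and by convexity it vanishes on the cone that they span. By strict convexity these elements lie in one cone of the smooth fan of \(P\).
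\end{proof}

\begin{proposition}\label{proposition:toric}
For any \(n\), the origin is interior to the Newton polytope of \(\p\), condition \textup{(E)} holds, and \(\p\) has a total space which is defined and mixed Tate over \(\QQ\).
\end{proposition}

\begin{proof}
Let \(v\) be a non-zero real monomial valuation in the variables \(y\), and put \(w(b) = v(x^b)\). The variables \(y\) are monomials in \(x\), so \(w\) and \(v\) have the same value group. For \(m \geqslant 1\) and \(i \in S_m\) we have \(w(b_i) = v(y_i) - v(h_m) \geqslant 0\), with equality for some \(i\). So \(\mu_m(w) = 0\) and \(|F_m'| \geqslant 1\), and the initial form of \(h_m\) has \(|F_m'|\) terms.

The fan of \(P\) is complete, so \(w\) is negative on some \(b_i\). Hence \(\mu_0(w) < 0\). All coefficients are positive, so there is no cancellation and \(v(\p) = \mu_0(w) < 0\). This proves the first assertion.

Now let \(v\) be a very general point of the normal cone of an edge. Then the kernel of \(w\) in \(\Lambda\) has rank \(c + 1\), and Lemma~\ref{lemma:simplex} gives \(\sum_{m=0}^c |F_m'| \leqslant c + 1\). If \(|F_0| = 2\), then the initial forms of all \(h_m\) are monomials, and the edge polynomial is a sum of two monomials. If \(|F_0| = 1\), then it is a monomial times a power of a sum of two monomials. These monomials have coefficient \(1\), so (E) holds.

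Finally, take a smooth projective toric compactification \(\overline{P}\) of \(\Spec \QQ[\Lambda]\) on whose cones all \(\mu_m\) are linear. The convex hulls of the sets \(\nabla_m\) define line bundles on \(\overline{P}\). For \(m \geqslant 1\) let \(s_m\) be the section given by \(g_m - 1\). Let \(s_0\) and \(s_\infty\) be the sections given by \(g_0\) and \(1\). Put
\[
U = \{s_1 = \cdots = s_c = 0, \ s_0 = \lambda s_\infty\} \subset \overline{P} \times \Aff^1.
\]

Consider a torus orbit \(O\), and let \(w\) lie in the relative interior of its cone. On \(O\) only the terms indexed by the sets \(F_m\) survive. If \(\mu_0(w) = 0\), then \(s_\infty\) is invertible on \(O\), and the last equation determines \(\lambda\). If \(\mu_0(w) < 0\), then it reads \(s_0 = 0\), and \(\lambda\) is free. By Lemma~\ref{lemma:simplex}, in suitable coordinates on \(O\) the equations not involving \(\lambda\) take the form \(1 \pm u_1 \pm \cdots \pm u_r = 0\), in disjoint groups of variables.

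So the scheme \(U \cap (O \times \Aff^1)\) is empty or smooth of codimension \(c + 1\) in \(O \times \Aff^1\). It is a product of complements of hyperplane arrangements over \(\QQ\), hence is mixed Tate over \(\QQ\). It follows that \(U\) is smooth of pure dimension \(n\), contains \(Z\) as a dense open subset, and is mixed Tate over \(\QQ\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:toric}]
By Proposition~\ref{proposition:toric} the polynomial \(\p\) satisfies (a) and (E). It has rational coefficients and \(n \leqslant 5\), so Proposition~\ref{proposition:real}(1) gives (R). Now apply Theorem~\ref{theorem:criterion}.
\end{proof}

\begin{thebibliography}{CCGGK}
\small

\bibitem[BS]{BS} S.~Bloch, V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983).

\bibitem[BG]{BG} J.~I.~Burgos Gil, \emph{The regulators of Beilinson and Borel}, CRM Monograph Series 15, AMS, 2002.

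\bibitem[CD]{CD} D.-C.~Cisinski, F.~D\'{e}glise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CCGGK]{CCGGK} T.~Coates, A.~Corti, S.~Galkin, V.~Golyshev, A.~Kasprzyk, \emph{Mirror symmetry and Fano manifolds}, arXiv:1212.1722.

\bibitem[CKP]{CKP} T.~Coates, A.~Kasprzyk, T.~Prince, \emph{Four-dimensional Fano toric complete intersections}, Proc. R. Soc. A \textbf{471} (2015), arXiv:1409.5030.

\bibitem[dS]{dS} G.~da Silva Jr., \emph{On the arithmetic of Landau--Ginzburg model of a certain class of threefolds}, arXiv:1601.00990.

\bibitem[DG]{DG} P.~Deligne, A.~Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'{E}cole Norm. Sup. \textbf{38} (2005).

\bibitem[DK]{DK} C.~Doran, M.~Kerr, \emph{Algebraic \(K\)-theory of toric hypersurfaces}, Commun. Number Theory Phys. \textbf{5} (2011).

\bibitem[EV]{EV} H.~Esnault, E.~Viehweg, \emph{Deligne--Beilinson cohomology}, in: Beilinson's conjectures on special values of \(L\)-functions, Academic Press, 1988.

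\bibitem[FSY]{FSY} J.~Fres\'{a}n, C.~Sabbah, J.-D.~Yu, \emph{Quadratic relations between periods of connections}, Tohoku Math. J. \textbf{75} (2023).

\bibitem[GGI]{GGI} S.~Galkin, V.~Golyshev, H.~Iritani, \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. \textbf{165} (2016).

\bibitem[GKS]{GKS} V.~Golyshev, M.~Kerr, T.~Sasaki, \emph{Ap\'{e}ry extensions}, arXiv:2009.14762.

\bibitem[Hie]{Hie} M.~Hien, \emph{Periods for flat algebraic connections}, Invent. Math. \textbf{178} (2009).

\bibitem[Hub]{Hub} A.~Huber, \emph{Realization of Voevodsky's motives}, J. Algebraic Geom. \textbf{9} (2000); corrigendum, ibid. \textbf{13} (2004).

\bibitem[Iri]{Iri} H.~Iritani, \emph{\(tt^*\)-geometry in quantum cohomology}, arXiv:0906.1307.

\bibitem[KKP]{KKP} L.~Katzarkov, M.~Kontsevich, T.~Pantev, \emph{Bogomolov--Tian--Todorov theorems for Landau--Ginzburg models}, J. Differential Geom. \textbf{105} (2017).

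\bibitem[Ker]{Ker} M.~Kerr, \emph{Motivic irrationality proofs}, arXiv:1708.03836.

\bibitem[KM]{KM} J.~Koll\'{a}r, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Lev]{Lev} M.~Levine, \emph{Tate motives and the vanishing conjectures for algebraic \(K\)-theory}, in: Algebraic \(K\)-theory and algebraic topology, Kluwer, 1993.

\bibitem[Mur]{Mur} J.~Murre, \emph{On the motive of an algebraic surface}, J. Reine Angew. Math. \textbf{409} (1990).

\bibitem[OAI]{OAI} OpenAI, \emph{Bloch's conjecture for surfaces with \(p_g = 0\)}, preprint, September 2026, github.com/openai/math.

\bibitem[Ovc]{Ovc} M.~Ovcharenko, \emph{On Arithmetic Mirror Symmetry for smooth Fano fourfolds}, arXiv:2604.26592.

\bibitem[RV]{RV} F.~Rodriguez Villegas, \emph{Modular Mahler measures I}, in: Topics in number theory, Kluwer, 1999.

\bibitem[Sab]{Sab} C.~Sabbah, \emph{Monodromy at infinity and Fourier transform II}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006).

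\bibitem[Sai]{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem[Sch]{Sch} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973).

\bibitem[Sha]{Sha} Y.~Shamoto, \emph{Hodge--Tate conditions for Landau--Ginzburg models}, arXiv:1709.03244.

\bibitem[Zuc]{Zuc} S.~Zucker, \emph{Hodge theory with degenerating coefficients: \(L_2\) cohomology in the Poincar\'{e} metric}, Ann. of Math. \textbf{109} (1979).

\end{thebibliography}

\medskip
\noindent\emph{Correction to the statement of Lemma~\ref{lemma:A-side}.} The factor \((-1)^j\) printed in front of \(S_0(v, \res^k w)\) should be deleted, since \(S_0\) already contains it. The positive definite form is \(S_k(v, w) = S_0(v, \res^k w)\) of~\eqref{equation:normalised}. This is what the proof establishes and what Proposition~\ref{proposition:signs} uses.

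\end{document}
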